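\documentclass[onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\h}{^{\mathsf{H}}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}
\title{On the High-SNR Normal Approximation of Noncoherent Multiple-Antenna Channels for Every Coherence Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximum coding rate of the noncoherent Rayleigh block-fading channel with $n_t$ transmit and $n_r$ receive antennas, when codewords span $L$ coherence intervals of length $T$. Qi and Koch obtained a normal approximation at high signal-to-noise ratio (SNR) for $n_t\le n_r$ and $T\ge n_t+n_r$. We obtain one for every $T\ge2$ if $n_t\le n_r$, and for every $T\ge 2$ outside the range $n_r<T\le 2n_r-2$ if $n_t>n_r$. It holds for all error probabilities, under both per-block and per-codeword power constraints. It includes the third-order term $(\log L)/(2LT)$, and its remainder is $\mathcal O(1/L)$ uniformly in the SNR. We identify the limiting dispersion throughout this range and evaluate it in closed form for beta-variate space-time modulation. We also show that unitary space-time modulation is exactly optimal at all sufficiently large SNR when $T>\min\{n_t,n_r\}+n_r$.
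\end{abstract}

\section{Introduction}

Capacity overestimates the rate available to short packets. The loss is usually described by the \emph{normal approximation} \cite{hayashi,ppv}, in which the rate falls below capacity by an amount proportional to the square root of the channel dispersion divided by the blocklength. For multiple-antenna fading channels, the dispersion was studied in the coherent case in \cite{collins} and in the quasi-static case in \cite{quasi}.

For the noncoherent block-fading channel \cite{marzetta}, nonasymptotic bounds are available \cite{durisi}, but the optimal input is not known explicitly. Explicit results therefore concern high SNR. For $n_t\le n_r$ and $T\ge n_t+n_r$, Zheng and Tse \cite{zheng} showed that \emph{unitary space-time modulation} (USTM) approaches capacity as the SNR $\rho$ grows. For $2n_t\le T<n_t+n_r$, Yang, Durisi, and Riegler \cite{ydr} showed the same for \emph{beta-variate space-time modulation} (BSTM), under an average-power constraint.

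A high-SNR normal approximation was derived for one antenna by Lancho, Koch, and Durisi \cite{lancho}, and for several antennas by Qi and Koch \cite[Th.~1]{qikoch}. The latter is the closest earlier result. It leaves open the regimes $T<n_t+n_r$ and $n_t>n_r$, as well as the per-codeword power constraint. Moreover, its upper and lower bounds contain different terms that vanish as $\rho\to\infty$, so for a fixed $\rho$ they need not meet as $L\to\infty$.

\begin{table}[h]
\centering
\caption{High-SNR normal approximations for noncoherent Rayleigh block-fading channels}
\label{tab}
\begin{tabular}{|l|p{5.2cm}|l|l|l|}\hline
\textbf{Paper}&\textbf{Range}&\textbf{Power constraint}&\textbf{Error probability}&\textbf{Higher-order terms}\\\hline\hline
\cite{lancho}&$n_t=n_r=1$, $T>2$&per block&$(0,1/2)$&$\mathcal O(\log L/L)$\\\hline
\cite{qikoch}&$n_t\le n_r$, $T\ge n_t+n_r$&per block&$(0,1/2)$&$\mathcal O(\log L/L)$\\\hline
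This paper&$T\ge2$, and $n_r\ge\min\{n_t,T\}$ or $T\ge2n_r-1$&both&$(0,1)$&$\frac{\log L}{2LT}+\mathcal O(1/L)$\\\hline
\end{tabular}
\end{table}

This paper addresses these points; see Table~\ref{tab}. We work with the unknown optimal input itself, using two facts that hold for every isotropic input, with constants that do not depend on the SNR. First, the fluctuations of the information density about its conditional mean have bounded moments. Second, if $n_r\ge\min\{n_t,T\}$, the conditional variance of the information density has an unbiased estimator, computed from one output block, with bounded moments. Tilting the output distribution by this estimator penalizes codewords whose variance is atypical.

Several other ingredients are borrowed. Mixtures of product distributions were used for third-order converses in \cite{tomamichel,kostina}, and we treat the power multiplier as in \cite{kostina}. The random-coding analysis through the reverse conditional variance is due to Polyanskiy \cite{thesis}. Duality bounds and log-uniform amplitudes come from \cite{lapidoth}.

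Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the results. Section~\ref{sec:proof} proves the main theorem from five lemmas, which are established in the appendices. Section~\ref{sec:concl} records what remains open.

\subsection*{Notation}
Random matrices are set in boldface, $\|\cdot\|$ is the Frobenius norm, and $\preceq$ is the semidefinite order. A \emph{standard Gaussian} matrix has i.i.d.\ $\mathcal{CN}(0,1)$ entries. Logarithms are natural, $Q$ is the Gaussian tail function, $\varPsi$ is the digamma function, and $\Gamma_m(a)=\pi^{m(m-1)/2}\prod_{k=1}^m\Gamma(a-k+1)$. The letters $K$ and $c$ denote positive constants that may change from line to line. They may depend on $T,n_t,n_r,\epsilon,\rho_0$ and on the order of a moment or derivative, but never on $L$ or $\rho$.

\section{System Model}\label{sec:model}

In coherence interval $\ell=1,\ldots,L$, the input $\bX_\ell\in\mathbb C^{T\times n_t}$ produces the output
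\begin{equation}
\bY_\ell=\bX_\ell\bH_\ell+\mathbf W_\ell\in\mathbb C^{T\times n_r}.
\end{equation}
The matrices $\bH_\ell$ and $\mathbf W_\ell$ are standard Gaussian, mutually independent, and unknown to both terminals. We assume that $T\ge2$. We impose on every codeword $(x_1,\ldots,x_L)$ one of the constraints
\begin{equation}
\max_\ell\|x_\ell\|^2\le T\rho\quad\text{(per block)},\qquad\qquad \sum_\ell\|x_\ell\|^2\le LT\rho\quad\text{(per codeword)}.
\end{equation}
The maximum coding rate $R^*(L,T,\epsilon,\rho)$ is the largest value of $(\log M)/(LT)$ for which there is a code with $M$ codewords and maximum error probability at most $\epsilon$.

Let $\mathcal P(\rho)$ be the set of input laws for which $\|\bX\|^2\le T\rho$ holds almost surely (per block) or in expectation (per codeword). Let $I(P)$ be the mutual information and $\imath$ the information density. A law is \emph{isotropic} if it is invariant under left multiplication by unitary matrices. Define
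\begin{equation}\label{eq:CV}
C(\rho)\triangleq\frac1T\max_{P\in\mathcal P(\rho)}I(P),\qquad V(\rho)\triangleq\frac1{T^2}\E\bigl[\Var(\imath(\bX;\bY)\mid\bX)\bigr],
\end{equation}
where $V(\rho)$ is evaluated at any isotropic maximizer $P^*$. One exists by Lemma~\ref{lem:opt}.

\section{Main Results}\label{sec:main}

\subsection{High-SNR Normal Approximation}

Let
\begin{equation}
m\triangleq\min\{n_t,n_r,\lfloor T/2\rfloor\},\qquad m'\triangleq\min\{n_t,n_r,\lceil T/2\rceil\},\qquad \iota\triangleq m'-m\in\{0,1\}.
\end{equation}
We shall see that an optimal input has $m$ strong directions with power of order $\rho$, has $\iota$ directions of intermediate power, and has bounded power in the remaining weak directions.

The strong and weak directions lead to two optimization problems in which the SNR does not appear. In both, $\bU$ is a unitarily invariant, positive-definite random matrix with $\E|\log\det\bU|<\infty$, the matrix $\bH$ is standard Gaussian and independent of $\bU$, and $\bG=\bU^{1/2}\bH$.
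\begin{itemize}
\item \emph{Strong problem.} Here $\bH$ is $m\times n_r$, and $\tr\bU\le T$ almost surely (per block) or in expectation (per codeword). Set
\[j_{\rm s}\triangleq\imath(\bU;\bG)+(T-m)\log\det(\bG\bG\h).\]
\item \emph{Weak problem.} Here $\bH$ is $(T-m')\times(n_r-m')$, and $\bU-I$ is positive semidefinite of rank at most $n_t-m'$. Set
\[j_{\rm w}\triangleq\imath(\bU;\bG)-m'\log\det\bU.\]
\end{itemize}
Let $J_{\rm s}$ and $J_{\rm w}$ be the suprema of $\E[j_{\rm s}]$ and $\E[j_{\rm w}]$. Under the hypothesis of Theorem~\ref{thm:main}, each is attained by a unique law (Lemma~\ref{lem:lim}). Let $V_{\rm s}$ and $V_{\rm w}$ be the values of $\E[\Var(j_{\rm s}|\bU)]$ and $\E[\Var(j_{\rm w}|\bU)]$ at these laws. Define
\begin{align}
I_0(\rho)&\triangleq m(T-m)\log\frac\rho e+\log\frac{\Gamma_m(m)}{\Gamma_m(T)}+\iota\Bigl(\log\frac{\log\rho}{m!\,\Gamma(n_r-m)}+n_r\varPsi(n_r-m)-n_r\Bigr),\\
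T\tilde I(T,\rho)&\triangleq I_0(\rho)+J_{\rm s}+J_{\rm w},\\
T^2\tilde V(T)&\triangleq m(T-m)+V_{\rm s}+V_{\rm w}+\iota\bigl(n_r^2\varPsi'(n_r-m)-n_r\bigr).
\end{align}
Terms multiplied by $\iota$ are omitted when $\iota=0$.

\begin{Theorem}\label{thm:main}
Let $T\ge2$ and $0<\epsilon<1$, impose either power constraint, and suppose that
\begin{equation}\label{eq:range}
n_r\ge\min\{n_t,T\}\qquad\text{or}\qquad T\ge2n_r-1.
\end{equation}
Then
\begin{equation}\label{eq:main}
R^*(L,T,\epsilon,\rho)=C(\rho)-\sqrt{\frac{V(\rho)+K_V(L,\rho)}{L}}\,Q^{-1}(\epsilon)+\frac{\log L}{2LT}+K_L(L,\rho),
\end{equation}
where
\begin{equation}\label{eq:limits}
\lim_{\rho\to\infty}\bigl(C(\rho)-\tilde I(T,\rho)\bigr)=0,\qquad \lim_{\rho\to\infty}V(\rho)=\tilde V(T),
\end{equation}
and, for some $A,L_0,\rho_0$ that depend on neither $L$ nor $\rho$,
\begin{equation}
\sup_{\rho\ge\rho_0}|K_L(L,\rho)|\le\frac AL,\qquad L\ge L_0.
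\end{equation}
The term $K_V$ is zero, except possibly when $n_t>n_r$ and $T\in\{2n_r-1,2n_r\}$. In that case $\sup_{L\ge L_0}|K_V(L,\rho)|\to0$ as $\rho\to\infty$. If $n_r\ge\min\{n_t,T\}$, then any $\rho_0>0$ may be chosen.
\end{Theorem}
\begin{IEEEproof}See Section~\ref{sec:proof}.\end{IEEEproof}

Condition \eqref{eq:range} holds for every $T\ge2$ if $n_t\le n_r$ or $n_r\le2$. When $\iota=1$, the intermediate direction contributes a term $\log\log\rho$. The capacity formula with bounded remainder recalled in \cite{qikoch} therefore does not apply to that case.

\subsection{Closed-Form Expressions}

Write $\psi_0\triangleq\sum_{i=0}^{m-1}\varPsi(n_r-i)$, $\psi_1\triangleq\sum_{i=0}^{m-1}\varPsi'(n_r-i)$, and $p\triangleq T-m$.

\begin{Theorem}\label{thm:closed}
The two problems have the following solutions.
\begin{enumerate}
\item If $\min\{n_t,n_r\}\le\lceil T/2\rceil$, then $J_{\rm w}=V_{\rm w}=0$.
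\item If $T\ge m+n_r$, then under either constraint $J_{\rm s}=p\bigl(m\log(T/m)+\psi_0\bigr)$ and $V_{\rm s}=p^2\psi_1$.
\item If $T<m+n_r$, then under the per-codeword constraint
\begin{align}
J_{\rm s}&=n_r\psi_0-m(n_r-p)+mp\log\frac{Tn_r}{mp}+\log\frac{\Gamma_m(p)}{\Gamma_m(n_r)},\\
V_{\rm s}&=n_r^2\psi_1-mn_r+\frac{mp\,(Tn_r-mp-1)}{n_r^2-1}.\label{eq:VBSTM}
\end{align}
Under the per-block constraint, $J_{\rm s}$ is strictly smaller.
\end{enumerate}
\end{Theorem}
\begin{IEEEproof}See Appendix~\ref{app:closed}.\end{IEEEproof}

The values of $J_{\rm s}$ reproduce the capacity constants of \cite{zheng,ydr}, and Parts 1 and 2 recover the expressions in \cite[Th.~1]{qikoch}. Equation \eqref{eq:VBSTM} gives the dispersion in the BSTM regime. For example, for $(T,n_t,n_r)=(4,2,8)$ it yields $T^2\tilde V\approx8.06$, whereas extrapolating the USTM formula would give $5.15$.

\subsection{Engineering Wisdom: Power Allocation and Surplus Antennas}

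\begin{Theorem}\label{thm:ustm}
Let $T>m+n_r$. For all sufficiently large $\rho$, USTM on $m$ antennas attains the maximum in \eqref{eq:CV} under both constraints. Here USTM is the isotropic input whose $m$ nonzero singular values equal $\sqrt{T\rho/m}$.
\end{Theorem}
\begin{IEEEproof}See Appendix~\ref{app:ustm}.\end{IEEEproof}

Thus, if $T>m+n_r$ and $\rho$ is large, moving power between coherence intervals increases $\log M$ by at most a constant. The same is true of using more than $n_r$ transmit antennas. This confirms, in this range, the suggestion in \cite{qikoch} that the two constraints are asymptotically equivalent. For $T=m+n_r$ the two constraints have the same $\tilde I$ and $\tilde V$. For $T<m+n_r$ they differ already in the first-order term.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Auxiliary Results}

Write $N=n_r$, $r=\min\{T,N\}$, $\sC=TC(\rho)$, $\sV=T^2V(\rho)$, and $z=Q^{-1}(\epsilon)$. For an input $x$, let $\sigma_1\ge\cdots\ge\sigma_T\ge1$ be the eigenvalues of $\Sigma_x=I+xx\h$, and let $D_x=\diag(\sigma_1,\ldots,\sigma_r)$. Given $x$, the output is $\bY=\Sigma_x^{1/2}\bZ$ with $\bZ$ standard Gaussian. Its density is
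\[w_x(y)=\pi^{-TN}(\det\Sigma_x)^{-N}e^{-\tr(y\h\Sigma_x^{-1}y)}.\]
We write $\E_x$, $\Var_x$, and $\|\cdot\|_{x,k}$ for the mean, variance, and $L^k$ norm under $w_x$.

Suppose that $\Sigma_x^{-1/2}\Sigma_{x'}\Sigma_x^{-1/2}=I+E$, where $E$ has operator norm at most $1/4$. Then
\[w_{x'}/w_x=\det(I+E)^{-N}\exp\tr\bigl(\bZ\h(I-(I+E)^{-1})\bZ\bigr).\]
Its derivatives in $E$ of each order are bounded in $L^2(w_x)$. In particular,
\begin{equation}\label{eq:LR}
\|w_{x'}/w_x-1\|_{x,2}\le K\|E\|.
\end{equation}

Let $s_1\ge\cdots\ge s_T$ be the eigenvalues of $yy\h$, and let $S(y)=\diag(s_1,\ldots,s_r)$. We regard unitarily invariant functions of an $r\times r$ matrix as functions of $y$ through $S(y)$. An isotropic law $P$ has output density $q=e^{-f}$, where
\begin{equation}\label{eq:f}
f(S)=-\log\int\pi^{-TN}(\det\Sigma_x)^{-N}e^{-\tr(\Theta_xS)}\,dP(x).
\end{equation}
Here $\Theta_x$ is the leading $r\times r$ block of $\Sigma_x^{-1}$, so $0\prec\Theta_x\preceq I$. Let $\imath=\log(w_x/q)$, $d(x)=\E_x\imath$, and $v(x)=\Var_x\imath$. The last two depend only on the $\sigma_i$, so we take $\Sigma_x$ diagonal when convenient. With $\kappa=TN+1$, define
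\begin{equation}
\bar f(S)\triangleq\inf_{0<t\le1}\{f(tS)-\kappa\log t\},\qquad \xi\triangleq f-\bar f\ge0,\qquad\beta\triangleq1+\xi,\qquad b(x)\triangleq\beta(D_x).
\end{equation}
The constants in the next two lemmas do not depend on $P$.

\begin{Lemma}\label{lem:mom}
For every isotropic $P$, every $x$, and every $k\ge1$:
\begin{enumerate}
\item $\int e^{-\bar f}dy=\E_q[e^\xi]\le K$ and $\E[b(\bX)^k]\le K$.
\item $\|\bar f-\bar f(D_x)\|_{x,k}\le K$, $\|\beta\|_{x,k}\le Kb(x)$, and $\|\imath-d(x)\|_{x,k}\le Kb(x)$.
\item With $w_x$-probability at least $c$, both $\beta\ge b(x)-K$ and $s_r\le K\sigma_r$.
\end{enumerate}
\end{Lemma}
\begin{IEEEproof}See Appendix~\ref{app:mom}.\end{IEEEproof}

\begin{Lemma}\label{lem:est}
For every isotropic $P$ there is a function $g$ of $S(y)$ such that $|g|\le K\beta^K$, and $\E_xg=v(x)$ whenever $\operatorname{rank}x\le N$.
\end{Lemma}
\begin{IEEEproof}See Appendix~\ref{app:est}.\end{IEEEproof}

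Under the per-block constraint, call $x$ \emph{admissible} if $\|x\|^2\le T\rho$. Under the per-codeword constraint, every $x$ is admissible.

\begin{Lemma}\label{lem:opt}
An isotropic maximizer $P^*$ exists. For $P=P^*$ and $\rho\ge\rho_0>0$:
\begin{enumerate}
\item There is $\lambda\ge0$, equal to zero under the per-block constraint, such that
\[\Delta(x)\triangleq\sC+\lambda(\|x\|^2-T\rho)-d(x)\ge0\]
for all admissible $x$, with equality $P^*$-almost surely.
\item Under the per-codeword constraint, $\E\|\bX\|^2=T\rho$. If moreover $\Delta(x)=0$ and $|u|\le1/4$, then $\|x\|^2\le K\rho\,b(x)$ and
\[\E_{\sqrt{1+u}\,x}[\imath(x;\bY)]\ge d(x)+\lambda u\|x\|^2-Ku^2b(x).\]
\item $\E|\imath(\bX;\bY)-\sC|^k\le K$ for each $k\ge 1$. Moreover, $\sV\ge c$ and $\sV^{\rm r}\triangleq\E[\Var(\imath|\bY)]\ge c$.
\end{enumerate}
\end{Lemma}
\begin{IEEEproof}See Appendix~\ref{app:opt}.\end{IEEEproof}

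\begin{Lemma}\label{lem:lim}
Under \eqref{eq:range}, the strong and weak problems have unique maximizers, and \eqref{eq:limits} holds. Furthermore, $\sigma_{m'}\to\infty$ in $P^*$-probability as $\rho\to\infty$.
\end{Lemma}
\begin{IEEEproof}See Appendix~\ref{app:lim}.\end{IEEEproof}

\begin{Lemma}\label{lem:extra}
Assume \eqref{eq:range} and let $P=P^*$. There is a function $\chi$ of $S(y)$, with $0\le\chi\le K\beta^K$, such that
\begin{equation}\label{eq:extra}
|v(x)-\E_xg|\le Kb(x)^K\Delta(x)+\E_x\chi
\end{equation}
for all admissible $x$, and $\eta\triangleq\E_q\chi\to0$ as $\rho\to\infty$. One may take $\chi=0$ if $N\ge\min\{n_t,T\}$, and also if $T>2N$ and $\rho$ is sufficiently large.
\end{Lemma}
\begin{IEEEproof}See Appendix~\ref{app:extra}.\end{IEEEproof}

We also use the Berry--Esseen theorem \cite[Ch.~XVI.5]{feller}. Let $W$ be a sum of independent variables with total variance $\varsigma^2$ and total third absolute central moment $t$. Then the distribution function of $(W-\E W)/\varsigma$ is within $6t/\varsigma^3$ of the standard normal one. If $\varsigma^2\ge cL$ and $t\le KL$, every unit interval therefore has probability at most $K/\sqrt L$. Hence, as in \cite[Lemma~47]{ppv},
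\begin{equation}\label{eq:47}
\E[e^{-W}\mathbf 1\{W\ge\gamma\}]\le Ke^{-\gamma}/\sqrt L,\qquad\gamma\in\mathbb R.
\end{equation}
In the rest of this section, $P=P^*$, $\rho\ge\rho_0$, and $L$ exceeds a constant that does not depend on $\rho$.

\subsection{Lower Bound on $R^*(L,T,\epsilon,\rho)$}

The encoder rescales each word to meet the power constraint, while the decoder compares the unscaled words. Let $\mathcal F$ be the set of words $x^L$ whose blocks are admissible, satisfy $\Delta(x_\ell)=0$, and obey
\[\sum_\ell b(x_\ell)^3\le K_1L,\qquad\Bigl|\sum_\ell v(x_\ell)-L\sV\Bigr|\le K_1\sqrt L,\qquad\Bigl|\sum_\ell\|x_\ell\|^2-LT\rho\Bigr|\le K_1\rho\sqrt L.\]
The last condition is dropped under the per-block constraint. By Lemmas~\ref{lem:mom} and~\ref{lem:opt} and the Markov and Chebyshev inequalities, $\mathcal F$ has $(P^*)^L$-probability at least $1/2$ for a suitable $K_1$.

To convey $x^L\in\mathcal F$, send $\sqrt{1+u}\,x^L$. Here $u=0$ under the per-block constraint, and $1+u=LT\rho/\sum_\ell\|x_\ell\|^2$ otherwise. Thus $|u|\le K/\sqrt L$. The decoder maximizes $\imath_L(x^L;y^L)=\sum_\ell\imath(x_\ell;y_\ell)$ over the codebook, and ties count as errors.

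By Lemma~\ref{lem:opt}, the metric of the correct word has mean at least $L\sC-K$. By \eqref{eq:LR} and Lemma~\ref{lem:mom}, rescaling changes the variance of the $\ell$th summand by at most $K|u|b(x_\ell)^2$, and its third absolute central moment is at most $Kb(x_\ell)^3$. The total variance is therefore $L\sV+\mathcal O(\sqrt L)$. By the Berry--Esseen theorem, for every $K_2$ there is $K_3$ such that
\begin{equation}\label{eq:ach1}
\Pr[\imath_L<\gamma\mid x^L]\le\epsilon-K_2/\sqrt L\quad\text{for all }x^L\in\mathcal F,\qquad\gamma\triangleq L\sC-z\sqrt{L\sV}-K_3.
\end{equation}

Call $y^L$ \emph{good} if, under the posterior induced by $(P^*)^L$ and the unscaled channel, the summands of $\imath_L$ have total variance at least $L\sV^{\rm r}/2$ and total third absolute central moment at most $KL$. By Part 3 of Lemma~\ref{lem:opt} and Chebyshev's inequality, the other outputs have $q^L$-probability at most $K/L$. By \eqref{eq:LR}, the likelihood ratio between the scaled and unscaled channels has second moment at most $(1+Ku^2)^L\le K$. So if a word is drawn from $(P^*)^L(\cdot|\mathcal F)$ and rescaled, the Cauchy--Schwarz inequality shows that the output is good with probability at least $1-K/\sqrt L$.

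For good $y^L$ and $\bar{\bX}^L\sim(P^*)^L$, a change of measure to the posterior and \eqref{eq:47} give
\[\Pr[\imath_L(\bar{\bX}^L;y^L)\ge t]\le Ke^{-t}/\sqrt L.\]
Draw $2M$ independent words from $(P^*)^L(\cdot|\mathcal F)$, where $M=\lfloor\sqrt Le^\gamma\rfloor$. Consider the event that the correct metric is at least $\gamma$ but the decoder errs. A second use of \eqref{eq:47} bounds its average probability by
\[K/\sqrt L+KMe^{-\gamma}/L\le K_4/\sqrt L,\]
where $K_4$ does not depend on $K_2$ or $K_3$. Some codebook thus contains $M$ words for which this event has probability at most $2K_4/\sqrt L$. (Expurgation of this form also appears in \cite{jscc}.) Keep these words and take $K_2=2K_4$ in \eqref{eq:ach1}. The maximum error probability is then at most $\epsilon$, so
\begin{equation}\label{eq:lower}
LT\,R^*\ge L\sC-z\sqrt{L\sV}+\tfrac12\log L-K.
\end{equation}
This argument does not use \eqref{eq:range}.

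\subsection{Upper Bound on $R^*(L,T,\epsilon,\rho)$}

\subsubsection{The auxiliary output density}
Let $\tau=1+\log L$, $\mathcal E=\{\xi>\tau\}$, and $\delta(x)=\int_{\mathcal E}w_x$. Set $\tilde\xi=\xi$ on $\mathcal E^c$ and $\tilde\xi=\log L$ on $\mathcal E$. Define $\tilde q=e^{-\bar f-\tilde\xi}$ and $\tilde\imath=\log(w_x/\tilde q)=\imath-(\xi-\tilde\xi)$. By Lemma~\ref{lem:mom}, both $q$ and $\tilde q$ give $\mathcal E$ mass at most $K/L$, and
\begin{equation}\label{eq:trunc}
\E_x\tilde\imath\le d(x)-\delta(x),\qquad\|\tilde\imath-\E_x\tilde\imath\|_{x,3}\le K\|1+\tilde\xi\|_{x,3}\le K\tau.
\end{equation}

Fix $k\ge2$ with $|g|+\chi\le K\beta^k$. Put $(h_0,h_1,h_2,h_3)=(\beta^{2k},g,-g,\chi)$ and
\[\phi_j=(h_j-\E_qh_j)\mathbf 1_{\mathcal E^c},\qquad\theta_0=L^{-1/4},\qquad\theta_1=\theta_2=\theta_3=a/\sqrt L.\]
The constant $a\ge1$ will be chosen last. Once $L$ is large in terms of $a$, the constants below do not depend on $a$. We have $|\phi_j|\le K\tau^{2k}$, hence $|\theta_j\phi_j|\le1$. Also $\E_q\phi_j^2\le K$ and, by the Cauchy--Schwarz inequality, $|\E_q\phi_j|\le K/\sqrt L$. Consequently,
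\[\int\tilde q\,e^{\theta_j\phi_j}dy\le1+K\theta_j^2.\]
Normalize these four functions, take the $L$-fold product of each, and let $q_{\rm aux}$ be the average of the four products. For every codeword $x^L$ and every $j$,
\begin{equation}\label{eq:Wj}
\log\frac{w_{x^L}(\bY^L)}{q_{\rm aux}(\bY^L)}\le W_j+KL\theta_j^2,\qquad W_j\triangleq\sum_\ell\bigl(\tilde\imath(x_\ell;\bY_\ell)-\theta_j\phi_j(\bY_\ell)\bigr).
\end{equation}
Let $\Xi=\sum_\ell(\delta(x_\ell)+\Delta(x_\ell))$ and $\Phi_j=\sum_\ell\E_{x_\ell}\phi_j$. The power constraint and \eqref{eq:trunc} give
\begin{equation}\label{eq:mean}
\E W_j\le L\sC-\Xi-\theta_j\Phi_j,\qquad\Var W_j\le KL\tau^2.
\end{equation}

\subsubsection{The variance of a codeword}
For every admissible $x$,
\begin{equation}\label{eq:var1}
|\Var_x\tilde\imath-\sV-\E_x\phi_1|\le\E_x\phi_3+2\eta+K\tau^K\bigl(\delta(x)^{2/3}+\Delta(x)\bigr).
\end{equation}
Indeed, if $b(x)>\tau+K$, then $\delta(x)\ge c$ by Part 3 of Lemma~\ref{lem:mom}, and the last term dominates all the others. Suppose instead that $b(x)\le\tau+K$. The truncations act only on $\mathcal E$. By H\"older's inequality and Part 2 of Lemma~\ref{lem:mom}, undoing them changes $\Var_x\tilde\imath$, $\E_x\phi_1$, and $\E_x\phi_3$ by at most $K\tau^K\delta(x)^{2/3}$. Now apply \eqref{eq:extra} and its integral under $P^*$, which gives $|\sV-\E_qg|\le\eta$.

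Choose $j^*\in\{1,2,3\}$ to maximize $\Phi_j$, so that $\Phi_{j^*}\ge|\Phi_1|$. Sum \eqref{eq:var1} over the blocks and use $\sum_\ell\delta(x_\ell)^{2/3}\le L^{1/3}\Xi^{2/3}$. This gives
\begin{equation}\label{eq:var2}
\Bigl|\sum_\ell\Var_{x_\ell}\tilde\imath-L\sV\Bigr|\le2\Phi_{j^*}+2\eta L+L^{2/5}(1+\Xi).
\end{equation}

\subsubsection{A tail bound for every codeword}
We claim that
\begin{equation}\label{eq:tail}
\Pr\Bigl[\log\frac{w_{x^L}}{q_{\rm aux}}>\gamma\Bigr]\le1-\epsilon-\frac1{\sqrt L},\qquad\gamma\triangleq L\sC-z\sqrt{L\sV}+K|z|\eta\sqrt L+Ka^2.
\end{equation}
If $\Phi_0\ge L$, use $j=0$. If $\Xi\ge L^{3/4}$, use $j=j^*$. In both cases $\E W_j\le L\sC-L^{3/4}$, so \eqref{eq:tail} follows from \eqref{eq:Wj}, \eqref{eq:mean}, and Chebyshev's inequality.

In the remaining case,
\[\sum_\ell\E_{x_\ell}(1+\tilde\xi)^{2k}\le\Phi_0+KL+\tau^{2k}\Xi\le KL.\]
Take $j=j^*$. The variance $\varsigma^2$ of $W_j$, the total third absolute central moment of its summands, and $\sum_\ell\E_{x_\ell}\phi_j^2$ are then all at most $KL$. In particular, the tilt changes the standard deviation by at most $Ka$. Let $\Omega=\Xi+a\Phi_j/\sqrt L\ge0$. From \eqref{eq:mean}, \eqref{eq:var2}, and $\sV\ge c$,
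\begin{equation}\label{eq:trade}
\E W_j\le L\sC-\Omega,\qquad|\varsigma-\sqrt{L\sV}|\le K\bigl(a+\Omega/a+\eta\sqrt L\bigr).
\end{equation}

If $\varsigma\ge\frac12\sqrt{L\sV}$, the Berry--Esseen theorem gives $\Pr[W_j>\E W_j-z\varsigma+K]\le1-\epsilon-1/\sqrt L$. For $a\ge K|z|$, the terms in $\Omega$ contributed by \eqref{eq:trade} have a nonpositive sum, and \eqref{eq:tail} follows.

If $\varsigma<\frac12\sqrt{L\sV}$, then \eqref{eq:trade} forces $\Omega\ge ca\sqrt L$. Here we use that $\eta$ is zero, or is small once $\rho_0$ is enlarged. For large $a$, Chebyshev's inequality then bounds $\Pr[W_j>L\sC-z\sqrt{L\sV}]$ by $(1-\epsilon)/2$. This proves \eqref{eq:tail}.

\subsubsection{The size of the code}
The decoding regions are disjoint, so \eqref{eq:tail} implies that the average probability of correct decoding is at most $1-\epsilon-1/\sqrt L+e^\gamma/M$. Hence $M\le\sqrt Le^\gamma$, that is,
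\begin{equation}\label{eq:upper}
LT\,R^*\le L\sC-z\sqrt{L\sV}+\tfrac12\log L+K+K|z|\eta\sqrt L.
\end{equation}
Since $c\le\sV\le K$, the bounds \eqref{eq:lower} and \eqref{eq:upper} give \eqref{eq:main} with $|K_V|\le K\eta$. Lemmas~\ref{lem:lim} and~\ref{lem:extra} supply the remaining assertions of Theorem~\ref{thm:main}. The proof also shows that the theorem holds for the average error probability.

\section{Conclusion}\label{sec:concl}

For $n_t\le n_r$, a high-SNR normal approximation holds for every $T\ge2$ and under both power constraints. Expressed through $C(\rho)$ and $V(\rho)$, it determines the logarithm of the largest code size to within a constant that is uniform in the SNR.

Some cases remain open, all with $n_t>n_r$. For $n_r<T\le2n_r-2$, we prove the lower bound \eqref{eq:lower} but no matching upper bound. The obstacle is that the weak problem might use inputs of rank larger than its number of receive antennas, to which Lemma~\ref{lem:est} does not apply. For $T\in\{2n_r-1,2n_r\}$, we do not know whether the vanishing term $K_V$ is needed. Finally, outside the cases of Theorem~\ref{thm:closed}, our limiting constants are variational rather than in closed form.

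\appendices

\section{Proof of Lemma~\ref{lem:mom}}\label{app:mom}

By \eqref{eq:f}, $f$ is unitarily invariant and concave, and $0\le f(S+R)-f(S)\le\tr R$ for $R\succeq0$. Hence $f$ and $\bar f$ are nondecreasing in the ordered eigenvalues. Suppose that the eigenvalues of $S,S'\succ0$ satisfy $s_i/t\le s_i'\le t's_i$, where $t,t'\ge1$. Then
\begin{gather}
-\kappa\log t\le\bar f(S')-\bar f(S)\le\kappa\log t',\label{eq:c1}\\
f(S')-f(S)\le2(t'-1)\bigl(f(S)-f(S/2)\bigr)\le K(t'-1)\beta(S),\label{eq:c2}\\
\beta(S')\le\beta(S)+K(t'-1)\beta(S)+\kappa\log t.\label{eq:c3}
\end{gather}
The first line follows from the definition of $\bar f$. The second follows from concavity and $f(S/2)\ge\bar f(S)-\kappa\log2$. The third combines the first two.

Splitting $(0,1]$ into dyadic intervals gives $e^{-\bar f(S(y))}\le\sum_{n\ge0}2^{-n\kappa}q(2^{-(n+1)/2}y)$. Therefore $\int e^{-\bar f}dy\le2^{TN+1}$.

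Let $\bZ_1$ consist of the first $r$ rows of $\bZ$. For diagonal $\Sigma_x$, the min--max principle gives
\begin{equation}\label{eq:ssigma}
\sigma_i\lambda_{\min}(\bZ_1\bZ_1\h)\le s_i\le\sigma_i\|\bZ\|^2,\qquad i\le r.
\end{equation}
Thus $|\log(s_i/\sigma_i)|\le\zeta\triangleq|\log\lambda_{\min}(\bZ_1\bZ_1\h)|+|\log\|\bZ\|^2|$, and $\zeta$ has moments of all orders. Part 2 now follows from \eqref{eq:c1}, \eqref{eq:c3}, and the fact that $\imath-(\bar f+\xi-\|\bZ\|^2)$ is constant given $x$.

For a suitable $K$, the event $\{1\le\lambda_{\min}(\bZ_1\bZ_1\h),\ \|\bZ\|^2\le K\}$ has positive probability. On it, $\sigma_i\le s_i\le K\sigma_i$, so \eqref{eq:c3} with $t'=1$ gives $b(x)\le\beta+\kappa\log K$. This is Part 3. It implies $b(x)^k\le K\E_x\beta^k$, and integration under $P$ completes Part 1.

\section{Proof of Lemma~\ref{lem:est}}\label{app:est}

Up to sign, the derivatives of $f$ are cumulants of the bounded matrix $\Theta_x$ under the probability measure proportional to the integrand in \eqref{eq:f}. Each derivative of positive order is therefore bounded on the space of Hermitian matrices. All functions below consequently have derivatives of polynomial growth, which justifies differentiating under expectations.

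Differentiating $\E_x[f(tS)]$ at $t=1$ gives $\operatorname{Cov}_x(f,\|\bZ\|^2)=\E_xg_1$, where $g_1(S)=\frac d{dt}f(tS)|_{t=1}$. By \eqref{eq:c2}, $0\le g_1\le K\beta$. Thus, for every $x$,
\begin{equation}\label{eq:vsplit}
v(x)=TN-2\E_xg_1+\Var_xf.
\end{equation}
We construct an unbiased estimator $g_2$ of $\Var_xf$ and take $g=TN-2g_1+g_2$.

\subsection{Construction}
Let $\operatorname{rank}x\le N$, so that $\sigma_i=1$ for $i>r$. Put $\bY_1=D_x^{1/2}\bZ_1$ and $\bA=\bY_1\bY_1\h$. Let $\bR$ be an independent $r\times r$ Wishart matrix with identity covariance and $T-r$ degrees of freedom, so $\bR=0$ if $r=T$. Then $(s_1,\ldots,s_r)$ has the law of the spectrum of $\bA+\bR$. For $r=N<T$, this holds because $\bY\h\bY$ is the sum of $\bY_1\h\bY_1$ and such a unitarily invariant matrix.

Let $(\bA',\bR')$ be an independent copy, and put $\hat{\bA}=\bA+\bA'$ and $\bB=\hat{\bA}^{-1/2}\bA\hat{\bA}^{-1/2}$. The product of the two Wishart densities shows that $\bB$ is independent of $\hat{\bA}$, with density proportional to $(\det B\det(I-B))^{N-r}$ on $0\prec B\prec I$. This law does not depend on $x$. With $\bB'=I-\bB$, the matrices $\bA$ and $\bA'$ have the spectra of $\bB^{1/2}\hat{\bA}\bB^{1/2}$ and $\bB'^{1/2}\hat{\bA}\bB'^{1/2}$. Hence $\Var_xf=\E[G(\hat{\bA})]$, where
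\begin{equation}\label{eq:G}
G(S)\triangleq\tfrac12\E\Bigl[\bigl(f(\bB^{1/2}S\bB^{1/2}+\bR)-f(\bB'^{1/2}S\bB'^{1/2}+\bR')\bigr)^2\Bigr].
\end{equation}

We next replace $\hat{\bA}$ by $\bA$. The ratio of their densities, evaluated at $\bA$, is a constant multiple of $\det(\bZ_1\bZ_1\h)^N$. By the Cauchy--Binet formula, it equals $\wp(\bZ_1\h\bZ_1)$ for a fixed unitarily invariant polynomial $\wp$. For small Hermitian $N\times N$ matrices $E$, a Gaussian change of variables gives
\[\E\bigl[G(\bA)e^{\tr(E\bZ_1\h\bZ_1)}\bigr]=\det(I-E)^{-r}\,\E\bigl[G(\bY_1(I-E)^{-1}\bY_1\h)\bigr].\]
Let $\wp(\partial_E)$ be the constant-coefficient operator that multiplies $e^{\tr(EW)}$ by $\wp(W)$. Applying it at $E=0$ yields $\E[G(\hat{\bA})]=\E[(\mathcal LG)(\bA)]$, where, for $y\in\mathbb C^{r\times N}$,
\begin{equation}\label{eq:Lop}
(\mathcal LG)(yy\h)\triangleq\wp(\partial_E)\bigl\{\det(I-E)^{-r}G(y(I-E)^{-1}y\h)\bigr\}\big|_{E=0}.
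\end{equation}
By the chain rule, the right-hand side is a finite combination of derivatives of $G$ at $yy\h$, with coefficients that are polynomials in $y$ and its conjugate. For every $G$ it is invariant under right multiplication of $y$ by a unitary matrix, so the coefficients are invariant too. Such invariant polynomials are polynomials in the entries of $yy\h$, by the first fundamental theorem of invariant theory \cite{weyl}. Thus $\mathcal L$ is a fixed differential operator with polynomial coefficients. By \eqref{eq:Lop}, it commutes with the substitutions $S\mapsto FSF\h$.

Finally, every smooth $u$ with derivatives of polynomial growth satisfies
\[\E\bigl[(\det(I-\partial)^{T-r}u)(S+\bR)\bigr]=u(S).\]
For Schwartz functions this follows by Fourier inversion, since $\bR$ has characteristic function $\det(I-\mathrm i\Omega)^{-(T-r)}$. Smooth cutoffs and dominated convergence give the general case. The unitarily invariant function $g_2\triangleq\det(I-\partial)^{T-r}\mathcal LG$ therefore satisfies $\E_xg_2=\Var_xf$.

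\subsection{Size of the Estimator}
Call a direction $E$ \emph{small at} $S\succ0$ if $-(I+S)\preceq E\preceq I+S$. In that case $|\tr(\Theta_xE)|\le r+\tr(\Theta_xS)$. Under the measure that defines the cumulants at $S$, the mean of $e^{\tr(\Theta_xS)/2}$ is $e^{f(S)-f(S/2)}\le2^\kappa e^{\xi(S)}$. So every derivative of $f$ of order $k\ge1$ in small directions is at most $K\beta(S)^k$ in absolute value.

Let $S'=\bB^{1/2}S\bB^{1/2}+\bR$. By \eqref{eq:c1} and monotonicity,
\[\bar f(S)+\kappa\log\lambda_{\min}(\bB)\le\bar f(S')\le f(S')\le f(S)+\tr\bR.\]
Thus $|f(S')-f(S)|$ and $\xi(S')$ are at most $\xi(S)+\tr\bR-\kappa\log\lambda_{\min}(\bB)$. The last two terms have moments of all orders. If $E$ is small at $S$, then $\bB^{1/2}E\bB^{1/2}$ is small at $S'$. The same statements hold for $(\bB',\bR')$. By \eqref{eq:G}, the function $G$ and each of its derivatives in small directions are bounded by $K\beta(S)^K$.

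Fix $S_0\succ0$, and let $F=(I+S_0)^{1/2}$ and $\hat G(S)=G(FSF)$. At the point $F^{-1}S_0F^{-1}\preceq I$, each ordinary derivative of $\hat G$ is bounded by $K\beta(S_0)^K$. The same holds for $\mathcal L\hat G$, because $\mathcal L$ has polynomial coefficients. Since $(\mathcal LG)(S)=(\mathcal L\hat G)(F^{-1}SF^{-1})$ and $F^{-1}$ is a contraction, we conclude that $|g_2(S_0)|\le K\beta(S_0)^K$.

\section{Proof of Lemma~\ref{lem:opt}}\label{app:opt}

\subsection{Existence and Optimality Conditions}
Let $q_0$ be the density proportional to $(e+\|y\|^2)^{-TN}\log^{-2}(e+\|y\|^2)$. By Jensen's inequality,
\begin{equation}\label{eq:q0}
0\le D(w_x\|q_0)\le TN\log(\sigma_1/\sigma_T)+2\log\log(e\sigma_1)+K.
\end{equation}
This divergence is continuous in $x$ and grows logarithmically. Hence $I(P)=\int D(w_x\|q_0)\,dP-D(q\|q_0)$ is weakly upper semicontinuous on sets of bounded second moment. A maximizer exists by compactness. By concavity, its rotational average is also a maximizer.

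Under the per-codeword constraint, let $\lambda$ be a supergradient of the concave nondecreasing function $T\rho\mapsto\sC$. Otherwise let $\lambda=0$. Every law on admissible inputs with finite second moment then satisfies
\begin{equation}\label{eq:super}
I(P)\le\sC+\lambda(\E_P\|\bX\|^2-T\rho).
\end{equation}
In particular, $\lambda(\E_{P^*}\|\bX\|^2-T\rho)=0$. Let $P_t$ mix $P^*$ with a mass $t$ at $x$, and let $q_t$ be its output density. Then
\[(1-t)\sC+tD(w_x\|q_t)\le I(P_t)\le\sC+t\lambda(\|x\|^2-T\rho).\]
Letting $t\downarrow0$ and using lower semicontinuity gives $\Delta(x)\ge0$. Since $\int\Delta\,dP^*=0$, Part 1 follows.

\subsection{A Lower Bound on the Multiplier}
The image of Lebesgue measure under $y\mapsto(s_1,\ldots,s_r)$ is a constant multiple of
\begin{equation}\label{eq:jac}
\prod_{i<j\le r}(s_i-s_j)^2\prod_{i\le r}s_i^{|T-N|}\,ds.
\end{equation}
Let $P$ be isotropic with finite second moment, and let $t\ge1$. Obtain an isotropic $P'$ by replacing $\sigma_1$ with $t\sigma_1$, and mark the associated quantities with primes. The map $s_1\mapsto ts_1$ expands \eqref{eq:jac} by a factor of at least $t^{T+N-1}$. Therefore $\int e^{-\bar f'(ts_1,s_2,\ldots,s_r)}dy\le Kt^{-(T+N-1)}$. Gibbs' inequality, \eqref{eq:c1}, and \eqref{eq:ssigma} bound the differential entropy as
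\[h(\bY)+(T+N-1)\log t\le\E[\bar f'(ts_1,s_2,\ldots,s_r)]+K\le h(\bY')+K.\]
Since $h(\bY'|\bX')=h(\bY|\bX)+N\log t$, we obtain
\begin{equation}\label{eq:boost}
I(P')\ge I(P)+(T-1)\log t-K.
\end{equation}
Starting from the zero input gives $\sC\ge(T-1)\log(1+T\rho)-K$. Starting from $P^*$, with $t$ a large constant, gives $I(P')\ge\sC+1$ and $\E\|\bX'\|^2\le t(1+T\rho)$. Under the per-codeword constraint, \eqref{eq:super} now yields $\lambda\rho\ge c$, and hence $\E\|\bX\|^2=T\rho$.

\subsection{Rescaling}
Consider the per-codeword constraint, and let $\Delta(x)=0$. Put $x_u=\sqrt{1+u}\,x$ and
\[\mu(u)\triangleq\E_{x_u}[\imath(x;\bY)]=d(x)+\E_x[(\imath-d(x))\,w_{x_u}/w_x].\]
By Lemma~\ref{lem:mom} and the remark preceding \eqref{eq:LR}, $|\mu'|+|\mu''|\le Kb(x)$ for $|u|\le1/4$. Furthermore,
\[\mu(u)=d(x_u)-D(w_{x_u}\|w_x)\le d(x)+\lambda u\|x\|^2,\]
with equality at $u=0$. Thus $\lambda\|x\|^2=\mu'(0)\le Kb(x)$, and Taylor's theorem completes Part 2. Averaging gives $\lambda\rho\le K$, so $|d(\bX)-\sC|\le Kb(\bX)$ almost surely. Under the per-block constraint, $d(\bX)=\sC$ almost surely. In both cases, Lemma~\ref{lem:mom} gives the moment bound in Part 3.

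\subsection{Lower Bounds on the Variances}
Suppose that $\sigma_1\ge2\sigma_T$. Obtain $x'$ by rotating coordinates $1$ and $T$ through an angle whose squared sine is $\sigma_T/(64\sigma_1)$. The matrix $E$ in \eqref{eq:LR} has four nonzero entries, each of modulus at most $1/8$, and $\tr E=(1-\sigma_T/\sigma_1)^2/64$. The law of $S(\bY)$ is the same under $x$ and $x'$. So if $W=\tr(\bY\h\Sigma_x^{-1}\bY)-\varphi(S(\bY))$ has finite variance, then, as in \cite{chapman},
\[N/256\le\E_{x'}W-\E_xW\le K\sqrt{\Var_xW}.\]
By isotropy, both $-\imath$ and $\E[\imath|\bY]-\imath$ have this form given $x$. Hence $\min\{\sV,\sV^{\rm r}\}\ge c\alpha$, where $\alpha=P^*[\sigma_1\ge2\sigma_T]$.

Since $\E\sigma_1\le1+T\rho$, the Cauchy--Schwarz inequality and \eqref{eq:q0} give $\sC\le K\sqrt\alpha\log\rho+2\log\log\rho+K$ for large $\rho$. Comparison with the lower bound on $\sC$ shows that $\alpha\ge c$ for all $\rho$ above some $\rho_1$.

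Suppose now that $\sV$ or $\sV^{\rm r}$ tends to zero along a sequence of maximizers with $\rho\in[\rho_0,\rho_1]$. Pass to a weak limit $P$. Upper semicontinuity gives $I(P)\ge TC(\rho_0)>0$, and the output densities converge pointwise. We have
\begin{align*}
2\sV&=\iiint w_x(y)w_x(y')\bigl(\imath(x;y)-\imath(x;y')\bigr)^2dP^*(x)\,dy\,dy',\\
2\sV^{\rm r}&=\iiint\frac{w_x(y)w_{x'}(y)}{q(y)}\log^2\frac{w_x(y)}{w_{x'}(y)}\,dP^*(x)\,dP^*(x')\,dy.
\end{align*}
The integrands are nonnegative and continuous in the inputs. By the portmanteau theorem and Fatou's lemma, one of these integrals vanishes for $P$. Either way, $w_x$ is $P$-almost surely a single density, which contradicts $I(P)>0$.

\section{Proof of Lemma~\ref{lem:lim}}\label{app:lim}

\subsection{The Output Density at Separated Scales}
Split $\{1,\ldots,T\}$ into consecutive groups $\mathcal I_1,\mathcal I_2,\mathcal I_3$ of sizes $(k_1,k_2,k_3)=(m,\iota,T-m')$, omitting $\mathcal I_2$ if it is empty. The groups are preceded by $(o_1,o_2,o_3)=(0,m,m')$ indices. Assign them the scales $(\alpha_1,\alpha_2,\alpha_3)=(\rho,\sigma_{m+1},1)$. For $i\in\mathcal I_a$, write $u_i=\sigma_i/\alpha_a$ and $t_i=s_i/\alpha_a$.

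Call a sequence of inputs \emph{regular} if $\rho\to\infty$, the $\log u_i$ are bounded, and the ratio of each scale to the next tends to infinity. Call accompanying outputs regular if the $t_i$ are bounded and $t_1,\ldots,t_{m'}$ are bounded away from zero. By Skorokhod's representation, statements about regular sequences also hold in probability for inputs that are regular in probability.

For a Haar unitary $k\times k$ matrix $\mathbf V$, the Harish-Chandra--Itzykson--Zuber formula \cite{iz} reads
\[\mathcal H_k(\theta;s)\triangleq\E\bigl[e^{-\tr(\mathbf V\diag(\theta)\mathbf V\h\diag(s))}\bigr]=\frac{F_k\det[e^{-\theta_is_j}]}{\prod_{i<j}(\theta_j-\theta_i)(s_i-s_j)},\qquad F_k\triangleq\prod_{j<k}j!.\]
The rotational average of $w_x$ is $\bar w_x=\prod_i(\pi\sigma_i)^{-N}\mathcal H_T(1/\sigma;s)$.

Absorb the denominator factors whose two indices lie in the same group into the determinant, by taking divided differences in $1/u_i$ and $t_j$. The entries of block $(a,a')$ become divided differences of $(\theta,t)\mapsto\exp(-\theta t\alpha_{a'}/\alpha_a)$. Along regular sequences they are bounded, and they tend to zero for $a'<a$. The determinants of the diagonal blocks are bounded away from zero. Each remaining denominator factor is asymptotic to $s_i/\sigma_j$. With $\nu=\sum_ak_ao_a=m(T-m)+\iota m$, this gives
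\begin{equation}\label{eq:fact}
\bar w_x(y)=(1+o(1))\,\frac{\pi^{-\nu}F_T}{F_mF_{T-m'}}\prod_a\Bigl(\bar p_a\prod_{i\in\mathcal I_a}s_i^{-(T-o_a-k_a)}\Bigr).
\end{equation}
Here $\bar p_a=\prod_{i\in\mathcal I_a}(\pi\sigma_i)^{-(N-o_a)}\,\mathcal H_{k_a}(1/\sigma_{\mathcal I_a};s_{\mathcal I_a})$. It is the rotationally averaged density of a $k_a\times(N-o_a)$ Gaussian matrix with column covariance $\diag(\sigma_{\mathcal I_a})$.

Fix feasible matrices $\bU_{\rm s}$ and $\bU_{\rm w}$ for the two problems. Define $\hat q$ by the right-hand side of \eqref{eq:fact}, without the factor $1+o(1)$ and with three changes. Average $\bar p_1$ over the spectrum of $\rho\bU_{\rm s}$, average $\bar p_3$ over the spectrum of $\bU_{\rm w}$, and replace $\bar p_2$ by
\[\frac1{\log\rho}\int_0^\infty\bar p_2\,\frac{d\sigma_{m+1}}{\sigma_{m+1}}=\frac{\Gamma(N-m)}{(\pi s_{m+1})^{N-m}\log\rho}.\]

For fixed $\varepsilon>0$, define an isotropic test input $\hat P$ as follows. The eigenvalues of $\Sigma_x$ are those of $I+\rho\bU_{\rm s}$, those of $\bU_{\rm w}$, and, if $\iota=1$, a number $\alpha$ with $\log\alpha$ uniform on $[0,\log(\varepsilon\rho)]$. The three parts are independent. Apply \eqref{eq:fact} for fixed $\bU_{\rm s}$, $\bU_{\rm w}$, and $\alpha/s_{m+1}$, and then use Fatou's lemma. Along regular outputs, the output density of $\hat P$ satisfies
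\begin{equation}\label{eq:fatou}
\liminf q_{\hat P}/\hat q\ge1.
\end{equation}

\subsection{The Limiting Information Density}
Project the rows of $\bZ$ indexed by $\mathcal I_a$ onto the orthogonal complement of the rows in earlier groups. This yields independent standard Gaussian matrices $\bH_a$ of size $k_a\times(N-o_a)$. Moreover, $\|\bZ\|^2=\sum_a\|\bH_a\|^2+\gamma_1$, where $\gamma_1$ is an independent gamma variable of shape $\nu$.

If the inputs are regular and $u$ converges, then $t_{\mathcal I_a}$ converges almost surely to the squared singular values of $\diag(u_{\mathcal I_a})^{1/2}\bH_a$. To see this, note that $s_1\cdots s_j$ is the squared operator norm of the $j$th exterior power of $\bY$. For $j\in\mathcal I_a$, its dominant rows are those whose index set consists of all earlier groups and a subset of $\mathcal I_a$.

Substituting these limits and using $F_T/(F_mF_{T-m})=\Gamma_m(T)/\Gamma_m(m)$, we obtain, almost surely,
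\begin{equation}\label{eq:ilim}
\log\frac{w_x(\bY)}{\hat q(\bY)}-I_0(\rho)\to j_{\rm s}+j_{\rm w}+j_0.
\end{equation}
Here $j_{\rm s}$ and $j_{\rm w}$ are evaluated at $(\diag(u_{\mathcal I_1}),\bH_1)$ and $(\diag(u_{\mathcal I_3}),\bH_3)$, with the output densities induced by $\bU_{\rm s}$ and $\bU_{\rm w}$. The variable $j_0$ is the centered version of $\iota(N\log\gamma_2-\gamma_2)-\gamma_1$, where $\gamma_2=\|\bH_2\|^2$ has shape $N-m$. The three terms are independent given $u$. Since $\operatorname{Cov}(\log\gamma_2,\gamma_2)=1$,
\begin{equation}\label{eq:j0}
\Var j_0=m(T-m)+\iota\bigl(N^2\varPsi'(N-m)-N\bigr).
\end{equation}

\subsection{Lower Bound on $\sC$}
Suppose first that $\bU_{\rm s}$ and $\bU_{\rm w}$ have spectra in a compact subset of $(0,\infty)$, and use the input $\hat P$. In this subsection, constants may depend on that set and on $\varepsilon$.

We have $\hat q/q_{\hat P}\to1$ in probability. For $\iota=0$, this is \eqref{eq:fact}. For $\iota=1$, the inputs with $|\log(\alpha/s_{m+1})|\le R$ contribute at most $(1+o(1))\hat q$ to $q_{\hat P}$. The expected fraction contributed by the other inputs is $\Pr[|\log(\alpha/s_{m+1})|>R]$, which is uniformly small for large $R$ by \eqref{eq:ssigma}. Together with \eqref{eq:fatou}, this proves the claim.

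The density $q_{\hat P}$ decreases in each $s_i$. It is therefore bounded by its average over the set $\{4^{-i}s_i\le s_i'\le2\cdot4^{-i}s_i,\ i\le r\}$. By \eqref{eq:jac}, this set has volume at least $c\prod_{i\le r}s_i^{T+N+1-2i}$. By \eqref{eq:ssigma} and the uniformity of $\log\alpha$, its probability is at most $K(\log\rho)^{-\iota}$. Now $\sum_{i\le m}(T+1-2i)=m(T-m)$, and $T+1-2i=0$ for $i\in\mathcal I_2$. It follows that
\[\log(w_x/q_{\hat P})\ge I_0(\rho)-K(1+\zeta+\|\bZ\|^2).\]
Fatou's lemma and \eqref{eq:ilim} give $\liminf(I(\hat P)-I_0(\rho))\ge\E j_{\rm s}+\E j_{\rm w}$.

For large $\rho$ we have $\hat P\in\mathcal P((1+\varepsilon)\rho)$, and $\varepsilon$ is arbitrary. A general feasible law can be approximated by clipping the eigenvalues to $[1/n,n]$ and rescaling $\bU_{\rm s}$ by a factor that tends to one. Mutual information is lower semicontinuous, and the log-determinant terms converge by dominated convergence. Hence
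\begin{equation}\label{eq:Clow}
\liminf_{\rho\to\infty}\bigl(\sC-I_0(\rho)\bigr)\ge J_{\rm s}+J_{\rm w}.
\end{equation}

\subsection{Optimal Inputs Are Regular}
Let $q_1=\prod_{i\le r}s_i^{-(T+N+1-2i)}e^{-\omega_i(\log s_i)}$. Here $\omega_i(t)=|t-\log\rho|/2$ on $\mathcal I_1$, $\omega_i(t)=|t|/2$ on $\mathcal I_3$, and
\[\omega_i(t)=\operatorname{dist}(t,[0,\log\rho])+\min\{\log\log\rho,\,|t|,\,|t-\log\rho|\}\quad\text{on }\mathcal I_2.\]
By \eqref{eq:jac}, $\int q_1\le K$. The $\omega_i$ are uniformly Lipschitz. Gibbs' inequality and \eqref{eq:ssigma} therefore give, under $P^*$,
\[\sC\le K+\E\Bigl[\sum_{i\le r}\bigl((T+1-2i)\log\sigma_i+\omega_i(\log\sigma_i)\bigr)-N\sum_{i>r}\log\sigma_i\Bigr].\]
For $i\le m$ we have $T+1-2i\ge1$. For $m'<i\le r$, either $\sigma_i=1$ or $T+1-2i\le-1$. Also $\E[\log^+(\sigma_1/\rho)]\le K$. Thus
\[\sC-I_0(\rho)\le K-\frac12\E\sum_i|\log u_i|-\iota\,\E\bigl[\log\log\rho-\min\{\log\sigma_{m+1},|\log(\sigma_{m+1}/\rho)|\}\bigr]^+.\]
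By \eqref{eq:Clow}, the suprema $J_{\rm s}$ and $J_{\rm w}$ are finite, and $\sC-I_0(\rho)$ and both expectations are bounded. So $P^*$ is regular in probability. In particular, $\sigma_{m'}\to\infty$ in probability.

\subsection{Passage to the Limit}
From any sequence $\rho\to\infty$, extract a subsequence along which $u$ converges in law under $P^*$. Choose $\bU_{\rm s}$ and $\bU_{\rm w}$ to have the limiting spectra of $u_{\mathcal I_1}$ and $u_{\mathcal I_3}$. They are feasible by the portmanteau theorem. By \eqref{eq:ilim} and Part 3 of Lemma~\ref{lem:opt}, $\log(\hat q/q)$ is tight. Along a further subsequence, it converges jointly with the other variables to a limit $\log\Lambda$. By \eqref{eq:fatou} and $\E_q[q_{\hat P}/q]=1$, we have $\E\Lambda\le1$.

Since $\imath-I_0(\rho)$ has bounded moments,
\[\lim\bigl(\sC-I_0(\rho)\bigr)=\E j_{\rm s}+\E j_{\rm w}+\E\log\Lambda\le J_{\rm s}+J_{\rm w}.\]
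By \eqref{eq:Clow}, equality holds. So $\bU_{\rm s}$ and $\bU_{\rm w}$ are maximizers, and $\Lambda=1$ almost surely. Next write $2\sV=\E[(\imath(\bX;\bY)-\imath(\bX;\bY'))^2]$, where $\bY'$ is a conditionally independent copy of $\bY$. Uniform integrability and \eqref{eq:ilim} show that
\[\sV\to\E[\Var(j_{\rm s}|\bU_{\rm s})]+\E[\Var(j_{\rm w}|\bU_{\rm w})]+\Var j_0.\]
In view of \eqref{eq:j0}, this proves \eqref{eq:limits} once the maximizers are known to be unique.

Two maximizers have the same output law, since otherwise their average would do strictly better. It remains to recover the input law from the output law.
\begin{itemize}
\item If $\bG$ has at least as many columns as rows, its characteristic function $\E[e^{-\tr(\bU\Omega\Omega\h)/4}]$ gives the Laplace transform of $\bU$ on the whole semidefinite cone. This covers the strong problem, and the weak problem when $N\ge T$.
\item If $n_t\le N<T$, then, as in Appendix~\ref{app:est}, the matrix $\bG\h\bG$ of the weak problem is the Gram matrix of a square channel plus an independent Wishart matrix. The characteristic function of the latter has no zeros, so this case reduces to the previous one.
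\item In the remaining case of \eqref{eq:range}, $m'=N$. Then $j_{\rm w}=-N\log\det\bU$, and the maximizer is $\bU=I$.
\end{itemize}

\section{Proof of Theorem~\ref{thm:closed}}\label{app:closed}

In Part 1, $m'$ equals $n_t$ or $N$, so $\bU=I$ is either forced or the unique maximizer.

For the other parts, fix a candidate law and let $d_{\rm s}(U)$ be the conditional mean of $j_{\rm s}$ computed with its output density. Every feasible law satisfies $\E j_{\rm s}\le\E d_{\rm s}(\bU)$. A feasible candidate with $\E\tr\bU=T$ is therefore optimal if $d_{\rm s}$ is bounded above by an increasing affine function of $\tr U$, with equality on its support. We also use that $\log\det(\bH\bH\h)$ has mean $\psi_0$ and variance $\psi_1$ \cite[Lemma~A.2]{grant}.

For the candidate $\bU=(T/m)I$, let $\omega_i$ be the eigenvalues of $mU/T$. Then
\begin{equation}\label{eq:dustm}
d_{\rm s}(U)=p\Bigl(m\log\frac Tm+\psi_0\Bigr)+\sum_{i\le m}\bigl((p-N)\log\omega_i+N(\omega_i-1)\bigr).
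\end{equation}
If $p\ge N$, the inequality $\log\omega\le\omega-1$ proves optimality. At the candidate, $j_{\rm s}=p\log\det(\bG\bG\h)$, and Part 2 follows.

Now let $p<N$. Let $\bB$ be the leading $m\times m$ block of a uniformly distributed rank-$p$ orthogonal projection $\boldsymbol\Pi$ on $\mathbb C^N$. Take $\bU=\mu\bB$ with $\mu=TN/(mp)$, so that $\E\tr\bU=T$. This is the BSTM law of \cite{ydr}. As shown there, $\bB^{1/2}\bH$ has the singular-value distribution of a standard Gaussian $m\times p$ matrix. Hence $\bG$ has density
\[\frac{\Gamma_m(N)}{\Gamma_m(p)}\,\pi^{-mN}\mu^{-mp}\det(GG\h)^{p-N}e^{-\|G\|^2/\mu}.\]
At $U=\mu B$, it follows that
\[j_{\rm s}=N\log\det(\bH\bH\h)+\tr\bigl((B-I)\bH\bH\h\bigr)+mp\log\mu+\log\frac{\Gamma_m(p)}{\Gamma_m(N)}.\]
The conditional mean is affine and increasing in $\tr B$. This proves optimality and gives $J_{\rm s}$.

The squared row norms of $\bH$ are independent with variance $N$. Scaling one row shows that each has covariance $1$ with $\log\det(\bH\bH\h)$. The conditional variance is therefore
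\[N^2\psi_1+2N\tr(B-I)+N\tr\bigl((B-I)^2\bigr)=N^2\psi_1+N(\tr B^2-m).\]
The entry $\Pi_{11}$ is beta distributed with parameters $(p,N-p)$. Together with $\boldsymbol\Pi^2=\boldsymbol\Pi$, this gives
\[\E\,\Pi_{11}^2=\frac{p(p+1)}{N(N+1)},\qquad\E|\Pi_{12}|^2=\frac{p(N-p)}{N(N^2-1)},\qquad\E\tr\bB^2=\frac{mp\,(TN-mp-1)}{N(N^2-1)}.\]
This proves \eqref{eq:VBSTM}. Finally, $\tr\bU$ is not constant and has mean $T$, so this law violates the per-block constraint. Appendix~\ref{app:lim} shows, without using \eqref{eq:range}, that the strong problem has a unique maximizer under each constraint. The per-block maximum is thus strictly smaller.

\section{Proof of Theorem~\ref{thm:ustm}}\label{app:ustm}

The hypothesis $p>N$ implies $m=m'=\min\{n_t,N\}$. Let $P$ be USTM, let $x_0$ lie in its support, and put $a=1+T\rho/m$. Use the coordinates $\omega_i=\sigma_i/a$ for $i\le m$, and $\sigma_i$ for $m<i\le\min\{n_t,T\}$. Let $\mathcal B_R$ be the box on which their logarithms are at most $R$ in absolute value.

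By Lemma~\ref{lem:mom}, $b(x_0)\le K$. By \eqref{eq:c3}, $b$ is then bounded on $\mathcal B_R$ uniformly in $\rho$, so $\imath-d(x)$ has bounded moments there. We may thus take means in \eqref{eq:ilim}, where $q/\hat q\to1$ by \eqref{eq:fact}. Using \eqref{eq:dustm}, we find that $d(x_0)=mp\log a+\mathcal O(1)$ and, uniformly on $\mathcal B_R$,
\[d(x)-d(x_0)\to\sum_{i\le m}\bigl((p-N)\log\omega_i+N(\omega_i-1)\bigr)-N\sum_{i>m}\log\sigma_i.\]
Differentiating the likelihood ratio shows that the derivatives of $d$ in the $\log\sigma_i$, of orders one to three, are at most $Kb(x)$. By the Arzel\`a--Ascoli theorem, the convergence holds in $C^2(\mathcal B_R)$.

Set $\lambda=\partial d/\partial\sigma_1$ at $x_0$, so that $\lambda a\to p$. Let $\Delta(x)=d(x_0)+\lambda(\|x\|^2-T\rho)-d(x)$. In $C^2(\mathcal B_R)$,
\[\Delta(x)\to(p-N)\sum_{i\le m}(\omega_i-1-\log\omega_i)+N\sum_{i>m}\log\sigma_i.\]
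By symmetry, $\Delta$ and its gradient in $\omega$ vanish exactly at $x_0$. Let $\rho$ be large. On the face $\sigma_{m+1}=\cdots=\sigma_T=1$, the function $\Delta$ is strictly convex near $x_0$ and positive elsewhere. Its derivative in each remaining $\log\sigma_i$ is at least $1/2$. Hence, on $\mathcal B_R$,
\begin{equation}\label{eq:slack}
\Delta(x)\ge\tfrac12\min\{1,\log\sigma_{m+1}\},
\end{equation}
and $\Delta$ vanishes only at the spectrum of $x_0$.

To treat the other inputs, let $\boldsymbol\Pi$ project onto a uniformly distributed $m$-dimensional subspace of $\mathbb C^T$. Then
\[q(y)\ge\pi^{-TN}a^{-mN}e^{-\|y\|^2/a}\,\E\bigl[e^{-\|(I-\boldsymbol\Pi)y\|^2}\bigr].\]
In the basis of left singular vectors of $y$, write the subspace as the graph of a $(T-m)\times m$ matrix. That matrix has a positive continuous density. With probability at least $c\prod_{i\le m}(1+s_i)^{-p}$, its $i$th column has squared norm at most $1/(1+s_i)$ for every $i$. On this event, $\|(I-\boldsymbol\Pi)y\|^2\le m+\sum_{i>m}s_i$.

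We have $\E_x\sum_{i>m}s_i\le K$, because either $m=N$ or $\sigma_{m+1}=1$. Using \eqref{eq:ssigma} and $\lambda a\ge N+1/2$, we obtain, for every $x$,
\[\Delta(x)\ge-K+\sum_{i\le m}\Bigl(\frac{\omega_i}2-(p-N)\log\omega_i\Bigr)+N\sum_{i>m}\log\sigma_i.\]
For a sufficiently large fixed $R$, this is at least $1$ outside $\mathcal B_R$. So \eqref{eq:slack} holds everywhere. Every $P'\in\mathcal P(\rho)$ now satisfies $I(P')\le\int d\,dP'\le d(x_0)=I(P)$, which proves the theorem. Equality requires the spectrum of $x_0$ almost surely.

\section{Proof of Lemma~\ref{lem:extra}}\label{app:extra}

If $N\ge\min\{n_t,T\}$, the claim is Lemma~\ref{lem:est}. Otherwise $r=N=m'<T$. Let $x'$ be obtained from $x$ by setting $\sigma_i=1$ for $i>r$. Then $b(x')=b(x)$ and $v(x')=\E_{x'}g$. By \eqref{eq:vsplit}, $v(x)-\E_xg=\Var_xf-\E_xg_2$. If $\sigma_{r+1}\le5/4$, compare both terms with their values at $x'$ by means of \eqref{eq:LR}. If not, bound them directly by Lemma~\ref{lem:mom}. In either case,
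\begin{equation}\label{eq:e}
|v(x)-\E_xg|\le Kb(x)^K\min\{1,\log\sigma_{r+1}\}.
\end{equation}

If $T>2N$ and $\rho$ is large, Appendix~\ref{app:ustm} shows that $P^*$ has the USTM output density. Under the per-codeword constraint, the multiplier used there is that of Lemma~\ref{lem:opt}, since $\lambda\|x_0\|^2=\mu'(0)$ determines it. Under the per-block constraint, replacing that multiplier by zero only increases $\Delta$ on admissible inputs. So \eqref{eq:slack} and \eqref{eq:e} give \eqref{eq:extra} with $\chi=0$.

In general, generate the outputs of $x$ and $x'$ from the same $\bZ$. By Weyl's inequality and \eqref{eq:ssigma},
\[s_i'\le s_i\le\bigl(1+e^{\zeta}\sigma_{r+1}/\sigma_r\bigr)s_i',\qquad i\le r.\]
Let $t=\log(\sigma_r/\sigma_{r+1})$. On the event $\zeta\le t/2$, use \eqref{eq:c2}. On its complement, use the Cauchy--Schwarz inequality, Lemma~\ref{lem:mom}, and $\E\zeta^2<\infty$. This gives $\E_xf-\E_{x'}f\le Kb(x)/(1+t)$. Since $\Delta(x')\ge0$ and $\|x'\|\le\|x\|$,
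\[\Delta(x)\ge d(x')-d(x)\ge\log\sigma_{r+1}-Kb(x)/(1+t).\]
It follows that
\[\min\{1,\log\sigma_{r+1}\}\le\Delta(x)+\frac{Kb(x)}{1+\log\sigma_r}.\]
This is immediate if $\sigma_{r+1}^2\le\sigma_r$. Otherwise, either $\Delta(x)\ge1$ or $\log\sigma_r\le Kb(x)$, and it holds again.

By \eqref{eq:e} and Part 3 of Lemma~\ref{lem:mom}, inequality \eqref{eq:extra} therefore holds with $\chi=K\beta^K/(1+\log^+s_r)$. By Lemma~\ref{lem:lim} and \eqref{eq:ssigma}, $s_r\to\infty$ in probability. Since $\beta$ has bounded moments under $q$, we conclude that $\E_q\chi\to0$.

\end{document}
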